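# Sign-reversing and giant coplanar spin Hall effects in $\mathcal{PT}$ symmetric Bose condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the coplanar spin Hall effect of an in-plane magnetized Bose condensate in a $\mathcal{PT}$ symmetric optical Raman lattice. Its anisotropy is shown to vanish without interactions. For weak Raman coupling $M$, we derive the spin conductivity tensor for every magnetization direction and find a component that is absent in the states studied so far. We obtain closed forms in shallow and deep lattices, and in both the spin Hall conductivity can reverse sign with the direction of the force. Without a scalar lattice it is purely $d$-wave. Finally, a checkerboard potential that preserves $\mathcal{PT}$ couples the force to a soft magnon and changes the scaling of the dc conductivity from $M^2$ to $M^{-2}$.

*Introduction.*—Ultracold atoms give access to spin transport without impurities and with tunable interactions. They are therefore well suited to the spin Hall effect (SHE) [1], first seen in a quantum gas through a spin-dependent Lorentz force [2]. Optical Raman lattices now provide 2D spin-orbit coupling with $\mathcal{PT}$ symmetry [3]. A Bose condensate in such a lattice has an in-plane magnetized phase [4].

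Tang *et al.* [5] predicted that this phase has a coplanar SHE with an anisotropic conductivity. They obtained its angular dependence from symmetry, for magnetization along a lattice diagonal, and computed the amplitudes numerically. Onsager relations and the inverse SHE followed in Ref. [6]. Related effects include the SHE of chiral spin superfluids [7] and the magnetization-dependent SHE of metallic ferromagnets [8,9]. These works leave open what sets the size of the coplanar anisotropy and how large the effect can become.

In this Letter, we answer both questions within the framework of Ref. [5], namely zero-temperature Bogoliubov theory for lattice-periodic condensates. We extend its angular law to all magnetization directions, calculate the amplitudes, and show that the anisotropic part can exceed the isotropic one or exist without it. We then identify a collective mechanism that enhances the response by a factor of order $M^{-4}$.

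*SHE of a coplanar condensate.*—We set $\hbar=k_L=E_r=1$ and consider

$$
\begin{aligned}
h&=-\nabla^2+V+\mathbf B\cdot\boldsymbol\sigma,\qquad V=V_0(\cos^2x+\cos^2y)+\Delta\sin x\sin y,\\
\mathbf B&=\mathsf M\mathbf w,\qquad \mathbf w=(\sin x\cos y,\ \cos x\sin y).
\end{aligned}\tag{1}
$$

Here $\mathsf M$ is a symmetric matrix with eigenvalues $0<M_1\le M_2$, both of order $M$. Up to a spin rotation, it encodes the amplitudes and relative phase of the two Raman couplings, which are tunable [3]. Since $V$ is even and $\mathbf B$ is odd, $h$ is $\mathcal{PT}$ symmetric. The model of Ref. [5] has $\Delta=0$ and $M_1=M_2=M$.

The Gross-Pitaevskii (GP) energy per atom is

$$
E=\Big\langle\Psi^\dagger h\Psi+\tfrac u2(\Psi^\dagger\Psi)^2+\tfrac v2(\Psi^\dagger\sigma_z\Psi)^2\Big\rangle ,
$$

where $\langle\cdot\rangle$ is the cell average and $\langle\Psi^\dagger\Psi\rangle=1$. At mean density $\rho$, the couplings are $u=\rho(g_{\uparrow\uparrow}+g_{\uparrow\downarrow})/2$ and $v=\rho(g_{\uparrow\uparrow}-g_{\uparrow\downarrow})/2$. We take $u>v>0$.

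Let $\mathbf n=(\cos\varphi,\sin\varphi)$ be the magnetization direction and $\mathbf n_\perp=\hat{\mathbf z}\times\mathbf n$. We use the spin basis $\chi=(e^{-i\varphi/2},e^{i\varphi/2})^T/\sqrt2$ and $-i\sigma_z\chi$, in which

$$
\mathbf B\cdot\boldsymbol\sigma=\begin{pmatrix}P&Q\\Q&-P\end{pmatrix},\qquad \sigma_z=iJ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$

with $P=\mathbf B\cdot\mathbf n$ and $Q=\mathbf B\cdot\mathbf n_\perp$. The in-plane condensate is then a real vector $\Phi$. It obeys $H\Phi=0$, where $H=h+u|\Phi|^2-\mu$.

A force $\mathbf F=\dot{\mathbf k}$ enters through $-i\nabla\to-i\nabla+\mathbf k$. With $\Psi=\Phi+\delta_R+i\delta_I$, the linearized GP equation reads

$$
\begin{aligned}
\dot\delta_I&=-L_+\delta_R,& L_+&=H+2u\,\Phi\Phi^T,\\
\dot\delta_R&=L_-\delta_I-2\mathbf k\cdot\nabla\Phi,\qquad& L_-&=H+2v\,(J\Phi)(J\Phi)^T .
\end{aligned}\tag{2}
$$

At frequency $\omega$ this gives $(L_-L_+-\omega^2)\delta_R=-2\mathbf F\cdot\nabla\Phi$. The spin current of Ref. [5] is $\rho\langle\Psi^\dagger\sigma_z(-i\nabla)\Psi\rangle$, and it changes by $2\rho\langle\delta_R\cdot J\nabla\Phi\rangle$. The dc Kubo conductivity is therefore

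$$
\sigma^s_{\mu\nu}=-4\rho\langle X_\mu\cdot Y_\nu\rangle,\qquad L_+X_\mu=J\partial_\mu\Phi,\qquad L_-Y_\nu=\partial_\nu\Phi .\tag{3}
$$

Operators and sources are projected orthogonally to $\Phi$. Two static problems thus replace the sum over Bogoliubov modes.

Broken rotation symmetry alone does not produce an anisotropy. To see this, set $u=v=0$ in the model of Ref. [5] and condense the atoms in any state $\psi$ of the lowest Kramers doublet. Then

$$
\sigma^s_{\mu\nu}=\rho\,\langle\psi|-i\big(j^s_\mu\mathcal G^2j_\nu-j_\nu\mathcal G^2j^s_\mu\big)|\psi\rangle ,
$$

where $\mathcal G$ is the resolvent with the doublet removed. Under $\mathcal{PT}$, $j$ is even while $j^s$ and $i$ are odd. This Hermitian operator thus commutes with $\mathcal{PT}$ and is a multiple of the identity on the doublet. The tensor is independent of $\psi$, so it is $C_4$ invariant and hence isotropic.

*Spin conductivity tensor.*—We first set $\Delta=0$ and expand in $M$ at fixed $V_0,u,v$. Similar expansions about a spin-rotation symmetric magnet are used for metals [9]. For $M_1<M_2$, the magnetization selects the eigenvector of $\mathsf M$ with the smaller eigenvalue, so every axis can be realized in a ground state. Section I of the Supplemental Material shows that

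$$
\sigma^s=\rho M_1M_2\begin{pmatrix}S_1\sin2\varphi&-S_0+S_2\cos2\varphi\\ S_0+S_2\cos2\varphi&-S_1\sin2\varphi\end{pmatrix}+O(M^4),\tag{4}
$$

where the $S_i$ depend only on $V_0,u,v$. For a force along $\hat{\mathbf x}'=(\cos\theta,\sin\theta)$, the leading Hall component is

$$
\sigma^s_{y'x'}=\rho M_1M_2\,[S_0-S_1\sin2\varphi\sin2\theta+S_2\cos2\varphi\cos2\theta].\tag{5}
$$

For diagonal magnetization the last term drops out and the angular law of Ref. [5] is recovered.

The reflection $(x,y)\to(\frac\pi2-y,\frac\pi2-x)$ leaves $\mathbf w$ unchanged and reverses $V_0$, up to a constant energy. It exchanges the two axes, so $S_0$ and $S_1$ are odd in $V_0$ while $S_2$ is even. Define

$$
a=\frac1{2+2u},\quad b=\frac1{2+2v},\quad a'=\frac1{4+2u},\quad b'=\frac1{4+2v}.
$$

In a shallow lattice, for arbitrary $u>v>0$ and up to corrections smaller by $V_0^2$, we find (Sec. II)

$$
S_0=-\frac{V_0a'}{16}(A-C),\quad S_1=-\frac{V_0a'}{16}(A+C),\quad S_2=-\frac{u-v}{16(1+u)^2(1+v)},\tag{6}
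$$

$$
\begin{aligned}
A&=2uab+16ab^2+b'(\tfrac12+2b+4vab)-a'(\tfrac12+2a),\\
C&=\tfrac12b'-16a^3-a'(\tfrac12+4ua^2).
\end{aligned}\tag{7}
$$

The quantities $A$ and $A\pm C$ are positive, and the $S_i$ are analytic in $V_0$. All three coefficients are therefore nonzero at every lattice depth, apart from isolated values.

*Sign reversal.*—The anisotropy changes the sign of the Hall response in three regimes.

First, take $V_0=0$ and a diagonal $\mathsf M$ that selects $\varphi=0$. Then

$$
\sigma^s_{y'x'}=-\frac{\rho^2g_{\uparrow\downarrow}M_1M_2}{16(1+u)^2(1+v)}\cos2\theta+O(M^4).\tag{8}
$$

This is a pure $d$-wave SHE whose leading amplitude requires the interspecies interaction. The form $\cos2\theta$ holds to all orders in $M$ (Sec. I). A $d$-wave response, with a different amplitude, also exists for the conserved spin current of Ref. [10] (Sec. V).

Second, consider the unmodified model of Ref. [5] in a shallow lattice. Its magnetization is diagonal (Sec. III). Equation (5) gives $\rho M^2V_0a'C/8$ for $\mathbf F\parallel\mathbf n$ and $-\rho M^2V_0a'A/8$ for $\mathbf F\perp\mathbf n$. The signs are opposite exactly when $C>0$. For small $v$ this condition becomes

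$$
u^4+3u^3-u^2-19u-32>0,
$$

that is, $u\gtrsim2.5$.

Third, in a deep lattice the same model shows sign reversal at weak interactions. Its Hubbard limit gives, without expanding in $M$ (Sec. IV),

$$
\frac{\sigma^s_{y'x'}}{\rho\lambda}=\Big(\xi-\frac{\pi t'}{4t}\Big)\frac{\sin^2(\theta+\varphi)}{4t+U}+\Big(\xi-\frac{\pi t'}{4t+U'}\Big)\frac{\cos^2(\theta+\varphi)}{4t}.\tag{9}
$$

Here $t$ and $t'$ are the ordinary and Raman-assisted hoppings. The energies $U$ and $U'$ are the on-site density and spin interactions times the filling. The constants $\xi$ and $\lambda$ are on-site matrix elements of position and spin current.

Equation (9) exposes the origin of the anisotropy. The force induces a staggered spin polarization, as in a Néel spin-orbit torque [11]. Its component along $\mathbf n$ is a density wave and is screened by $U$, whereas its component along $\mathbf n_\perp$ is not. The two terms have opposite signs when

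$$
4t<\pi t'/\xi<4t+U'.\tag{10}
$$

For small $M$, the leading semiclassical estimates give $\pi t'/\xi\simeq\pi^2\sqrt{V_0}\,t$. Since $t$ decreases exponentially with $\sqrt{V_0}$, Eq. (10) holds in a sufficiently deep lattice, provided the filling is large enough to keep the gas superfluid.

*Giant SHE.*—For $M_1=M_2=M$, the energy first depends on $\varphi$ at fourth order:

$$
E(\varphi)=\text{const}+\tfrac1{16}\kappa M^4\cos^22\varphi+O(M^6).
$$

At $V_0=\Delta=0$ we obtain (Sec. III)

$$
\kappa=\frac{u^3(11u^2+67u+83)}{32(1+u)^4(4+u)}>0 .\tag{11}
$$

The easy axes are thus diagonal, as found numerically in deeper lattices [4,5], and rotations of $\mathbf n$ form a soft magnon.

At $\Delta=0$ this mode does not contribute to Eq. (3), because it is even under inversion about a bond center while the currents are odd. The checkerboard potential removes that inversion and keeps $\mathcal{PT}$. The force then exerts a torque of order $M$ on $\mathbf n$, and a rotation of $\mathbf n$ changes the spin current at order $M$. The restoring stiffness is only of order $M^4$. Isolating this mode (Sec. III), we find

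$$
\sigma^s_{y'x'}=\frac{\rho\,\Gamma}{M^2}\cos^2(\theta+\varphi)+O(1)\qquad(M\to0),\tag{12}
$$

with $\Gamma$ finite and nonzero for almost all $(V_0,\Delta)$. At $V_0=0$,

$$
\Gamma=\frac{(1+u)(4+u)(2+u+v)}{(1+v)\,u^3\,(11u^2+67u+83)}\,\Delta^2+O(\Delta^4).\tag{13}
$$

The dc conductivity therefore grows as the spin-orbit coupling is reduced.

*Detection proposal.*—The force can be applied by displacing the trap [5], and the spin current can be read from spin-resolved momentum distributions. The four ground states of Ref. [5] have $\sin2\varphi=\pm1$, so their anisotropy cancels in an unbiased average over runs. A small splitting of $M_1$ and $M_2$ avoids this, since the remaining states $\pm\mathbf n$ share one tensor. Equation (8) is a convenient target. Its sign and its nodes do not depend on density, so they survive a local-density average over the trap.

The giant response has a narrow range of validity. It requires a small rotation of $\mathbf n$ and frequencies below the magnon gap, which is $\omega_g\simeq\sqrt{2v\kappa}\,M^2$ for weak scalar potentials. The attainable current is thus at most of order $M$. For the interactions of Ref. [5], $u=0.24$ and $v=0.02$, the formulas give $\Gamma\approx8.5\Delta^2$ and $\omega_g\approx0.013M^2$. Equations (9) and (12) concern the conventional spin current of Ref. [5], and we do not claim a corresponding enhancement of spin accumulation.

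*Conclusions and outlook.*—We have shown that the anisotropy of the coplanar SHE is an interaction effect, and have obtained it in closed form in shallow and deep lattices. The Hall response can reverse sign with the force direction, become purely $d$-wave, or diverge as $M^{-2}$. Quantum fluctuations also pin the magnetization [12] and should modify $\Gamma$ through $\kappa$. That correction, and the effect of temperature, remain to be calculated.

---

# Supplemental Material

We derive (I) the general tensor, (II) its shallow-lattice coefficients, (III) the easy axis and the giant SHE, (IV) the Hubbard limit and (V) the conserved-current response.

## I. Tensor at weak Raman coupling

At $\mathbf B=0$ the minimizers are $f\chi$, up to a phase, where $f>0$ is the scalar GP ground state. The operator $L=-\nabla^2+V+uf^2-\mu$ is nonnegative with kernel $f$, and

$$
L_+=\mathrm{diag}(L+2uf^2,\,L),\qquad L_-=\mathrm{diag}(L,\,L+2vf^2).
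$$

The only zero modes are the overall phase and the angle $\varphi$.

Fix the phase and impose $\langle f\Phi_2\rangle=0$. The implicit function theorem then gives a unique constrained stationary state $\Phi_\varphi$ near $(f,0)$. It is analytic in $V_0$, $\Delta$, $\boldsymbol\alpha=\mathsf M\mathbf n$ and $\boldsymbol\beta=\mathsf M\mathbf n_\perp$, where $P=\boldsymbol\alpha\cdot\mathbf w$ and $Q=\boldsymbol\beta\cdot\mathbf w$. By uniqueness it is real and has every spatial symmetry of $V$ and $\mathbf B$. For small $M$, the ground state is $\Phi_\varphi$ at a minimum of its energy $E(\varphi)$.

To first order,

$$
\Phi_\varphi=(f+D[P],\,R[Q]),\qquad D[P]=-(L+2uf^2)^{-1}fP,\qquad R[Q]=-L^{-1}fQ.\tag{S1}
$$

The map $\mathbf r\to-\mathbf r$ reverses $\mathbf B$, so $E$ is even in $M$. The map $x\to\pi-x$ reverses only $w_2$, and $x\leftrightarrow y$ exchanges $w_1$ and $w_2$. Hence

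$$
E=E_0-K_u|\boldsymbol\alpha|^2-K_0|\boldsymbol\beta|^2+O(M^4),
$$

with $K_u=\langle fw_1(L+2uf^2)^{-1}fw_1\rangle<K_0=\langle fw_1L^{-1}fw_1\rangle$. Since $|\boldsymbol\alpha|^2+|\boldsymbol\beta|^2$ is fixed, the minimum has

$$
\boldsymbol\alpha=M_1\mathbf n,\qquad\boldsymbol\beta=M_2\mathbf n_\perp,\tag{S2}
$$

up to relative corrections $O(M^2)$. For $M_1=M_2$ the second-order energy is flat, and the two mirrors allow only the harmonic $\cos4\varphi$ at fourth order.

Now let $\Delta=0$. The inversion $\mathbf r\to(\pi,0)-\mathbf r$ preserves $V$ and $\mathbf w$. Under it the sources in Eq. (3) are odd and both zero modes are even. The inverses in Eq. (3) are therefore regular, and $\sigma^s$ is analytic in $\boldsymbol\alpha$, $\boldsymbol\beta$ and $V_0$.

Conjugation by $\mathrm{diag}(1,-1)$ reverses $Q$ and $J$, so $\sigma^s$ is odd in $\boldsymbol\beta$. It is even in $M$, so it is also odd in $\boldsymbol\alpha$. The mirrors $x\to-x$ and $x\leftrightarrow y$ restrict its bilinear part to

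$$
\begin{aligned}
\sigma^s_{xx}&=c_1\alpha_1\beta_1+c_2\alpha_2\beta_2,&\sigma^s_{yy}&=c_2\alpha_1\beta_1+c_1\alpha_2\beta_2,\\
\sigma^s_{yx}&=c_3\alpha_1\beta_2+c_4\alpha_2\beta_1,\qquad&\sigma^s_{xy}&=c_4\alpha_1\beta_2+c_3\alpha_2\beta_1 .
\end{aligned}
$$

Substituting Eq. (S2) gives Eq. (4).

At $V_0=0$, the reflection $(x,y)\to(\frac\pi2-y,\frac\pi2-x)$ is a symmetry and forces $\sigma^s_{xy}=\sigma^s_{yx}$. If also $P=M_1w_1$ and $Q=M_2w_2$, the map $y\to-y$ reverses only $Q$ and forces $\sigma^s_{xx}=\sigma^s_{yy}=0$. Thus $\sigma^s_{y'x'}\propto\cos2\theta$ to all orders.

## II. Shallow lattice

All wave vectors of $P$ and $Q$ have squared length 2. At $V=0$, Eq. (S1) gives $\Phi=(1-aP,-Q/2)$, so

$$
X_\mu=\tfrac a2(\partial_\mu Q,\,-\partial_\mu P),\qquad Y_\nu=-\tfrac12(a\,\partial_\nu P,\ b\,\partial_\nu Q).
$$

Therefore $\sigma^s_{\mu\nu}=\rho a(a-b)\langle\partial_\mu P\,\partial_\nu Q\rangle$. This average vanishes for $\mu=\nu$ and equals $\frac14M_1M_2\cos2\varphi$ otherwise, which gives $S_2$.

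For the term linear in $V_0$, subtract the mean of $V$. We need plane waves of $V$, $P$ and $Q$ whose wave vectors obey $\mathbf G+\mathbf p+\mathbf q=0$. Since $G^2=4$, we have $\mathbf p\perp\mathbf q$. Let superscripts denote the coefficients of products of the corresponding plane waves.

The equation $H\Phi=0$ gives

$$
\begin{aligned}
\Phi_1^V&=-a',&\Phi_1^P&=-a,&\Phi_1^{VP}&=aa'(8a-1),\\
\Phi_2^Q&=-\tfrac12,\quad&\Phi_2^{QV}&=\tfrac32a',\quad&\Phi_2^{QP}&=\tfrac14(2a-1).
\end{aligned}
$$

To first order, the operators are specified by

$$
H_{11}=-\nabla^2+4a'V+2aP,\qquad H_{22}=H_{11}-2P,\qquad\Phi_1^2=1-2a'V-2aP.
$$

The off-diagonal entries of $L_+$ and $L_-$ are $(1-u)Q$ and $(1+v)Q$, respectively.

We solve Eq. (3) order by order, writing the spatial index as a vector and omitting a common factor $i$. The first-order coefficients are

$$
X_2^V=Y_1^V=-\tfrac{a'}4\mathbf G,\quad X_2^P=Y_1^P=-\tfrac a2\mathbf p,\quad X_1^Q=\tfrac a2\mathbf q,\quad Y_2^Q=-\tfrac b2\mathbf q .
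$$

The second-order coefficients are

$$
\begin{aligned}
Y_1^{VP}&=\tfrac14aa'[3\mathbf p-(16a-1)\mathbf q],\qquad X_2^{VP}=Y_1^{VP}-\tfrac14a'\mathbf G,\\
Y_2^{QV}&=a'b\,[-\tfrac32\mathbf p+\tfrac14(1+v)\mathbf G+2(1-v)b\,\mathbf q],\\
X_1^{QV}&=aa'[\tfrac32\mathbf p+\tfrac14(1-u)\mathbf G-2(1-u)a\,\mathbf q],\\
Y_2^{QP}&=b'[\tfrac14(1-2a)\mathbf G+\tfrac12(1+v)a\,\mathbf p+(a-1-2va)b\,\mathbf q],\\
X_1^{QP}&=a'[\tfrac14(2a-1)\mathbf G+\tfrac12(1-u)a\,\mathbf p-(1-2u)a^2\mathbf q].
\end{aligned}
$$

With the factors $i$ restored, the $VPQ$ coefficient of $\langle X_\mu\cdot Y_\nu\rangle$ is

$$
-\big(X_1^QY_1^{VP}+X_1^{QV}Y_1^P+X_1^{QP}Y_1^V+X_2^{VP}Y_2^Q+X_2^PY_2^{QV}+X_2^VY_2^{QP}\big).
$$

On using $\mathbf G=-\mathbf p-\mathbf q$, this becomes $\frac18a'(Ap_\mu q_\nu+Cq_\mu p_\nu)$, with $A$ and $C$ given by Eq. (7), plus terms in $p_\mu p_\nu$ and $q_\mu q_\nu$. The latter cancel in the sum over wave vectors because $\langle Vw_iw_j\rangle=0$. The correction to the conductivity is thus

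$$
\delta\sigma^s_{\mu\nu}=\tfrac12\rho a'\big\langle V(A\,\partial_\mu P\,\partial_\nu Q+C\,\partial_\mu Q\,\partial_\nu P)\big\rangle .
$$

Direct integration gives

$$
\langle V\partial_\mu P\,\partial_\nu Q\rangle=\frac{V_0M_1M_2}{8}\begin{pmatrix}-\sin2\varphi&1\\-1&\sin2\varphi\end{pmatrix},
$$

and Eq. (6) follows. As a check, $u=v=0$ gives $A=-C=2$ and $S_2=0$, as isotropy requires.

For $u>v>0$ we have $b>a$ and $b'>a'$, so $A>0$. Moreover,

$$
\begin{aligned}
A-C&=2uab+16a(b^2+a^2)+2(bb'-aa')+4a(vbb'+uaa'),\\
A+C&=2ua(b-2aa')+16a(b^2-a^2)+[b'(1+2b)-a'(1+2a)]+4vabb'.
\end{aligned}
$$

Every term is positive, since $a'<1/4$.

## III. Easy axis and giant SHE

Throughout this section $M_1=M_2=M$.

**Easy axis.** Let $V=0$. We may work at fixed $\mu=u$, because the second-order energy is independent of $\varphi$ and restoring the atom number adds only a constant at fourth order. With $\Phi=(1+\phi_1,\phi_2)$, the functional is, up to a constant,

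$$
\Big\langle|\nabla\phi_1|^2+|\nabla\phi_2|^2+\tfrac u2(2\phi_1+\phi_1^2+\phi_2^2)^2+P(2\phi_1+\phi_1^2-\phi_2^2)+2Q\phi_2(1+\phi_1)\Big\rangle .
$$

The first-order solution $(-aP,-Q/2)$ produces the second-order sources

$$
s_1=(3ua^2-a)P^2+(\tfrac u4-\tfrac12)Q^2,\qquad s_2=2ua\,PQ .
$$

The fourth-order energy is then

$$
\tfrac u2\big\langle(a^2P^2+\tfrac14Q^2)^2\big\rangle-\big\langle s_1(2u-\nabla^2)^{-1}s_1\big\rangle-\big\langle s_2(-\nabla^2)^{-1}s_2\big\rangle .
$$

The pair $(P,Q)$ is a rotation by $\varphi-\pi/4$ of the pair $\frac M{\sqrt2}(\sin(x+y),\sin(y-x))$. Their products contain squared wave numbers 0, 4 and 8. In units of $\frac1{16}M^4\cos^22\varphi$, the $\varphi$-dependent mean squares on these shells are:

| Function | $k^2=0$ | $k^2=4$ | $k^2=8$ |
|---|---|---|---|
| $cP^2+c'Q^2$ | $0$ | $(c-c')^2$ | $-(c-c')^2/4$ |
| $PQ$ | $0$ | $-1$ | $1/4$ |

For $s_1$ one has $c-c'=ua^2(4-u^2)$. Also $a^2-\frac14=-ua^2(2+u)$. Hence

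$$
\kappa=\tfrac38u^3a^4(2+u)^2-u^2a^4(4-u^2)^2\Big[\frac1{4+2u}-\frac1{32+8u}\Big]+\tfrac78u^2a^2,
$$

which simplifies to Eq. (11).

**Soft-mode contribution.** Now allow any $(V_0,\Delta)$ with $\kappa\ne0$. At a minimum, $E''(\varphi)=|\kappa|M^4/2+O(M^6)$. The tangent to the family $\Phi_\varphi$, including the rotation of the spin basis, is

$$
Z=\tfrac12J\Phi_\varphi+\partial_\varphi\Phi_\varphi .
$$

Differentiate the constrained GP equation at the minimum. This shows that $L_+Z$ is orthogonal to every variation that obeys the constraints, and that $E''=2\langle Z\cdot L_+Z\rangle$. The quadratic form of $L_+$ is therefore block diagonal between $Z$ and the constrained subspace. On that subspace its inverse stays bounded as $M\to0$. So does $L_-^{-1}$, because $v>0$. Equation (3) becomes

$$
\sigma^s_{\mu\nu}=-\frac{8\rho}{E''}\,\langle Z\cdot J\partial_\mu\Phi\rangle\,\langle Z\cdot Y_\nu\rangle+O(1).\tag{S3}
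$$

Both averages are odd in $M$. Using Eq. (S1), $\partial_\varphi P=Q$ and $\partial_\varphi Q=-P$, their linear terms are

$$
\begin{aligned}
\langle Z\cdot J\partial_\mu\Phi\rangle&=-\langle R[P]\,\partial_\mu f\rangle,\\
\langle Z\cdot Y_\nu\rangle&=\big\langle(D[Q]-\tfrac12R[Q])Y_1\big\rangle+\tfrac12\langle fY_2\rangle .
\end{aligned}\tag{S4}
$$

Here the components of $Y_\nu$ obey

$$
LY_1=\partial_\nu f,\qquad(L+2vf^2)Y_2=\partial_\nu R[Q]-(Q-2vfR[Q])Y_1 .\tag{S5}
$$

For any vector $\mathbf c$, write $\tilde{\mathbf c}=(c_y,c_x)$. The mirrors $x\to\pi-x$ and $x\leftrightarrow y$ make the two lines of Eq. (S4) proportional to $M\tilde n_\mu$ and $M\tilde n_{\perp\nu}$, respectively. Since $\hat{\mathbf y}'\cdot\tilde{\mathbf n}=\hat{\mathbf x}'\cdot\tilde{\mathbf n}_\perp=\cos(\theta+\varphi)$, Eq. (12) follows.

**Value of $\Gamma$.** Multiply the second equation in (S5) by $f$ and average. Because $\langle fQY_1\rangle=\langle f\partial_\nu R[Q]\rangle$, we obtain

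$$
\langle f^3Y_2\rangle=\langle f^2R[Q]Y_1\rangle .
$$

For $V=\Delta\sin x\sin y$, the leading terms in $\Delta$ are

$$
f=1-aV,\quad Y_1=-\tfrac a2\partial_\nu V,\quad Y_2=-\tfrac b2\partial_\nu Q,\quad D[Q]=-aQ,\quad R[Q]=-\tfrac12Q.
$$

It follows that

$$
\langle fY_2\rangle=\langle f^3Y_2\rangle+\langle f(1-f^2)Y_2\rangle=(\tfrac a4+ab)\langle Q\,\partial_\nu V\rangle .
$$

The two lines of Eq. (S4) are then $-\frac a2\langle P\,\partial_\mu V\rangle$ and $\frac a2(a+b)\langle Q\,\partial_\nu V\rangle$. Finally, $\langle P\nabla V\rangle=\frac14\Delta M\tilde{\mathbf n}$ and $\langle Q\nabla V\rangle=\frac14\Delta M\tilde{\mathbf n}_\perp$. Equation (S3) gives

$$
\Gamma=\frac{a^2(a+b)\Delta^2}{4\kappa},
$$

which is Eq. (13). Odd powers of $\Delta$ are absent because bond inversion reverses $\Delta$.

The two coefficients in Eq. (S4) and $\kappa$ are analytic in $(V_0,\Delta)$, and we have shown that none vanishes identically. Their zeros therefore form a set of measure zero. For weak scalar potentials, the eigenvalues of $L_+$ and $L_-$ in the magnon mode are $2E''$ and $2v$. This gives $\omega_g^2=2v\kappa M^4$.

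## IV. Hubbard limit

Let $\Delta=0$ and $M_1=M_2=M$. We make the standard lowest-band approximation, with nearest-neighbor hopping and on-site matrix elements for all other operators. It requires $V_0\gg1$, interactions small compared with the band gap, and fourfold pinning small compared with $t$.

Let $\eta_j=\pm1$ label the sublattices. At displacement $\mathbf d$ from site $j$, the Raman term is approximately $-\eta_jM(d_y\sigma_x+d_x\sigma_y)$. Define the staggered spin $\mathbf N=\sum_j\eta_jc_j^\dagger\boldsymbol\sigma c_j$. The site mirrors fix the projected displacement and spin current to be $\xi\tilde{\mathbf N}$ and $\lambda\,\hat{\mathbf z}\times\tilde{\mathbf N}$. The mirror through each bond, together with the reality of $h$, fixes the form of the hopping:

$$
H_{\rm band}=-\sum_{j,\nu}\big[c_j^\dagger(t+\eta_jt'\tilde\sigma_\nu)e^{i\pi k_\nu}c_{j+\nu}+\text{h.c.}\big]-\xi\,\mathbf F\cdot\tilde{\mathbf N}.
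$$

With $c_j$ normalized to unit mean occupation, the interaction per atom is the site average of $\frac U2(c_j^\dagger c_j)^2+\frac{U'}2(c_j^\dagger\sigma_zc_j)^2$. The in-plane phase has $U'>0$.

For $|t'|\le t$, the lower band is

$$
-2\big[t^2(\cos\pi k_x+\cos\pi k_y)^2+t'^2(\sin^2\pi k_x+\sin^2\pi k_y)\big]^{1/2}\ge-4t .
$$

The state $c_j=\chi$ attains this bound and also minimizes the interaction. It is thus a ground state for every $\varphi$.

Add a staggered fluctuation $\eta_j(\delta_R+i\delta_I)$, and read its two components as a vector in the basis $(\mathbf n,\mathbf n_\perp)$. The quadratic energy per atom is

$$
E_2=(8t+2U)\delta_{R1}^2+8t\,\delta_{R2}^2+8t\,\delta_{I1}^2+(8t+2U')\delta_{I2}^2-4\pi t'\,\tilde{\mathbf k}\cdot\delta_I-2\xi\,\tilde{\mathbf F}\cdot\delta_R .
$$

The equations of motion are $\dot\delta_R=\frac12\partial E_2/\partial\delta_I$ and $\dot\delta_I=-\frac12\partial E_2/\partial\delta_R$. Their dc solution is

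$$
\delta_{R1}=\Big(\xi-\frac{\pi t'}{4t}\Big)\frac{\mathbf F\cdot\tilde{\mathbf n}}{8t+2U},\qquad
\delta_{R2}=\Big(\xi-\frac{\pi t'}{4t+U'}\Big)\frac{\mathbf F\cdot\tilde{\mathbf n}_\perp}{8t}.
$$

The staggered spin per atom is $2\delta_R$, so the Hall current is $2\rho\lambda\,\hat{\mathbf x}'\cdot\tilde\delta_R$. This gives Eq. (9).

To estimate the parameters, we use first-order perturbation theory in a harmonic well, which gives $\xi\simeq M/(2V_0)$ and $\lambda\simeq M/(2\sqrt{V_0})$. Along a bond the two spin states see the barriers $V_0\sin^2d\mp M\sin d$. Their WKB actions shift by $\mp\pi\lambda$, so $t'/t\simeq\tanh\pi\lambda$. For small $M$ this yields the estimate below Eq. (10).

## V. Conserved spin current

The conserved current [10] adds to the conventional one a term whose negative divergence is the mean spin torque. We evaluate it at $V=0$ and order $M^2$, in the window $\omega_g\ll\omega\ll1$, where $\omega_g$ is the gap of the pinned magnon.

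Apply a force $\mathbf Fe^{i\mathbf K\cdot\mathbf r}$ and expand to first order in $\mathbf K$. Terms containing $\nabla\cdot\mathbf F$ enter the mean torque in proportion to $\langle PQ\rangle$, which vanishes by Eq. (S2). With $G_u(z)=1/[z(z+2u)]$, the remaining terms of Eq. (2) give

$$
\delta_{R1}=2a\,G_u(-\nabla^2)\,\mathbf F\cdot\nabla P,\qquad\delta_{R2}=G_v(-\nabla^2)\,\mathbf F\cdot\nabla Q .
$$

The induced torque density is $2\rho(P\delta_{R2}-Q\delta_{R1})$. Its slowly varying part is

$$
-iK_\mu F_\nu\,\rho\,[8aG_u'(2)-4G_v'(2)]\,\langle\partial_\mu P\,\partial_\nu Q\rangle ,
$$

where $G_u'(2)=-\frac a2(a+\frac12)$ and $G_v'(2)=-\frac b2(b+\frac12)$. Adding the conventional result of Sec. II gives

$$
\sigma^{\rm cons}_{y'x'}=\tfrac14\rho M_1M_2\,\big[(b-4a^3)+(b-a)(2b+a)\big]\cos2\varphi\cos2\theta .
$$

The bracket vanishes at $u=v=0$ and is positive for $u>v>0$. The interaction-induced $d$-wave SHE therefore exists for both definitions of the spin current, with opposite signs.
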